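\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\an}{{\rm an}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\rig}{{\rm rig}}
\newcommand{\BA}{\mathbb{A}}
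\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the Admissible Locus of Rapoport and Zink:\\ an Open and Closed Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rapoport and Zink predicted that the crystalline representations attached to the classical points of a $p$-adic period space are the fibers of a local system on an open subspace. For two consecutive Hodge--Tate weights Hartl constructed such a subspace $\CF^0$ and the local system. In the PEL case he showed, using a theorem of Faltings, that $\CF^0$ is the image of the period morphism and that the Rapoport--Zink tower is the tower of level structures on the local system.

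We give a short proof of these results. The image of the period morphism is open, and a norm estimate for quasi-isogenies shows that it contains all its admissible limit points. It follows by a continuity argument in the radius that it contains the Gau{\ss} point of every polydisc, and then that it contains every admissible point. We use no slope filtration theorem, no classification of $p$-divisible groups in mixed characteristic, and no relative $p$-adic Hodge theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over $\BQ_p$, let $b\in G(K_0)$ where $K_0=W(\BF_p^{\alg})[\frac1p]$, and let $\{\mu\}$ be a conjugacy class of cocharacters with flag variety $\breve\CF$. By the theorem of Colmez and Fontaine \cite{CF}, a representation of $G$ and a classical point of the weakly admissible locus $\breve\CF^{wa}_b$ determine a crystalline Galois representation. Rapoport and Zink \cite[1.37]{RZ} conjectured that these are the fibers of a local system on a space having the same classical points as $\breve\CF^{wa}_b$. They also expected their towers of moduli spaces of $p$-divisible groups to consist of \'etale covering spaces of it.

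Hartl \cite{Har} treated the case where $\{\mu\}$ has only the weights $n-1$ and $n$ on some faithful representation. He defined a set $\breve\CF^0_b$ of Berkovich points by the triviality of a $\phi$-module. His main theorem says that $\breve\CF^0_b$ is open and carries the expected local system \cite[Theorems 6.6 and 6.8]{Har}. In the EL and PEL cases it says further that $\breve\CF^0_b$ is the image of the period morphism, and that the Rapoport--Zink tower is equivariantly isomorphic to the tower of level structures on the local system \cite[Theorems 7.3 and 8.4]{Har}. We reprove these statements as Theorems~\ref{ThmOpen} and \ref{ThmPEL}. The difficulty lies in the non-classical points, since $\breve\CF^0_b$ is usually smaller than $\breve\CF^{wa}_b$. We do not revisit Hartl's list of the cases in which the two agree.

The known proofs all pass through substantial structure theorems. Hartl obtains openness from Kedlaya's classification of $\phi$-modules \cite{Ked}, and he quotes Faltings \cite{Fal10} for the image. Faltings first constructs the local system by relative $p$-adic Hodge theory. He then uses it to spread out the $p$-divisible groups which Breuil \cite{Bre} and Kisin \cite{Kis} provide at classical points. Scholze and Weinstein \cite[Theorem C]{SW13} avoid these two steps. They use instead the classification of vector bundles on the Fargues--Fontaine curve, a classification of $p$-divisible groups over $\CO_C$, and the full faithfulness of the Dieudonn\'e functor over semiperfect rings, which they derive from almost purity. Openness and the local system are now known for arbitrary weights, through the theory of vector bundles in perfectoid families \cite{KL,SW20,FS}. In that approach the comparison with Rapoport--Zink spaces needs Dieudonn\'e theory over perfectoid rings in addition \cite{SW20}.

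\medskip

Our argument is confined to two consecutive weights, and there it needs none of these results. The essential case is $G=\GL_h$. Call a point \emph{admissible} if its space of crystalline periods has full rank $h$ (Section~\ref{SectPeriods}). The image $\Omega$ of the period morphism is open because that morphism is \'etale. In Section~\ref{SectIsog} we single out a lattice of periods at every point of $\Omega$, and we bound the corresponding quasi-isogeny in terms of the determinant of this lattice. In Section~\ref{SectImage} we let points of $\Omega$ converge. The lattices always converge to a lattice of rank $h$. If the limit point is admissible, the determinants stay away from zero, so the $p$-divisible groups converge too and the limit lies in $\Omega$. If we move along the Gau{\ss} points of concentric polydiscs, the limit is automatically admissible. Indeed, the span of the limit lattice is Galois invariant, and this puts it in general position with respect to the Hodge filtration. Hence $\Omega$ contains all Gau{\ss} points. So it is dense, and therefore it is the whole admissible locus (Theorem~\ref{ThmImage}). Openness needs no separate proof. Sections~\ref{SectMin} and \ref{SectPEL} draw the consequences for other groups.

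The proof of Theorem~\ref{ThmImage} uses Dieudonn\'e theory over a perfect field, Grothendieck--Messing theory, the existence of the Rapoport--Zink space with its \'etale period morphism, the basic properties of period rings listed in Section~\ref{SectRings}, and Ax's estimate \cite{Ax}. Afterwards we use, as Hartl does, the Colmez--Fontaine theorem at classical points, de Jong's formalism of local systems \cite{dJ}, and Wintenberger's description \cite{Win} of the crystalline fiber functor.

\medskip

Several ingredients are borrowed. Defining admissibility by periods and spreading $p$-divisible groups from known points are ideas of Faltings \cite{Fal10}, and Lemma~\ref{LemDual} is his duality argument from \cite{Fal99}. Lemma~\ref{LemInt} is a weak form of \cite[Theorem A]{SW13}, for which we give a direct proof. The determinant argument in Lemma~\ref{LemRank} is modeled on \cite[\S4]{CF}. Lemma~\ref{LemKummer} rests on the familiar independence of Kummer classes in Galois cohomology; compare \cite{Hyo}. Proposition~\ref{PropLimit} imitates Mahler's compactness criterion for lattices; for related compactness statements on the basic $\GL_n$-tower see \cite[\S6.2]{Yang}. Products and ultraproducts of valued fields are a common tool in this subject, for instance in \cite{SW20,JK}. The paths through Gau{\ss} points are those which Hartl proposed in \cite[\S10]{Har} for proving that $\breve\CF^0_b$ is connected. For $\GL_h$ we obtain this connectedness along the way; in general it is due to Gleason and Louren\c co \cite{GL}. Finally, Section~\ref{SectPEL} follows Hartl's use of multichains in Tate modules, except that we need it only at geometric points. What we believe to be new is the limit and continuity argument of Section~\ref{SectImage}.

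\section{Period Spaces}\label{SectSpaces}

Throughout, $C$ denotes an algebraically closed extension of $K_0$ which is complete for a real absolute value with $|p|=p^{-1}$. The smallest such field is denoted $\BC_p$. Analytic spaces are those of Berkovich \cite{Ber90,Ber93}. For an analytic point $x$ let $C_x$ be the completed algebraic closure of its residue field $\CH(x)$. The point is \emph{classical} if $\CH(x)$ is finite over $K_0$. Classical points are dense \cite[Proposition 2.1.15]{Ber90}.

Let $E$ be the field of definition of $\{\mu\}$, let $\CF$ be the flag variety over $E$, and let $\breve\CF$ be its base change to $\breve E=EK_0$. The group $J(\BQ_p)=\{g\in G(K_0):gb=b\phi(g)\}$ acts on $\breve\CF$. A representation $V\in\Rep_{\BQ_p}G$ and a point $\mu\in\breve\CF(L)$ give a filtered isocrystal
\[
\ul D_{b,\mu}(V)=(V\otimes K_0,\ b\phi,\ \Fil^\bullet_\mu V_L),
\]
with Newton number $t_N$ and Hodge number $t_H$. A filtered isocrystal is \emph{weakly admissible} if $t_N=t_H$ and every quotient satisfies $t_N\le t_H$. The analytic points at which this holds for one, equivalently every, faithful $V$ form $\breve\CF^{wa}_b$; see \cite[1.18]{RZ}. For $L/K_0$ finite put
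\[
V_\cris(\ul D)=(D\otimes_{K_0}\bB_\cris)^{\phi=1}\cap\Fil^0(D_L\otimes_L\bB_\dR).
\]
If $\ul D$ is weakly admissible, then by \cite{CF} this is a crystalline representation of dimension $\dim D$ which spans $D\otimes\bB_\dR$. The conjecture of Rapoport and Zink asks for a tensor functor $\ul\CV$ from $\Rep_{\BQ_p}G$ to local systems of $\BQ_p$-vector spaces such that at every classical point $\mu$
\begin{equation}\label{EqRZ}
\ul\CV(\,\cdot\,)_\mu\;\cong\;V_\cris\bigl(\ul D_{b,\mu}(\,\cdot\,)\bigr)\quad\text{as tensor functors to Galois representations.}
\end{equation}

We work under the following assumption, which is implied by the one in \cite[\S6]{Har}.
\begin{equation}\label{EqHyp}
\parbox{0.84\textwidth}{There are $n\in\BZ$ and a faithful representation $V$ on which $\{\mu\}$ has weights in $\{n-1,n\}$, such that $\ul D_{b,\mu}(V)$ has Newton slopes in $[n-1,n]$ and $t_N=t_H$.}
\end{equation}
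We normalize by setting $(D,\phi):=(V\otimes K_0,\,p^{-n}b\phi)$, $h:=\dim D$ and $d:=-t_N(D)$. Then $D$ has slopes in $[-1,0]$ and $\Fil_\mu:=\Fil^n_\mu$ has codimension $d$. This embeds $\breve\CF$ into the base change to $\breve E$ of the Grassmannian $\Gr$ of codimension $d$ subspaces of $D$. Until the end of Section~\ref{SectImage} only $D$ and $\Gr$ play a role.

\section{Fontaine's Rings}\label{SectRings}

Let $R$ be $\CO_C$ or a product of such rings, and let $R^\flat=\varprojlim_{x\mapsto x^p}R$. The ring $\bA_\cris(R)$ is the $p$-adic completion of the divided power envelope of $W(R^\flat)\to R/p$. It is the universal $p$-adically complete divided power thickening of $R/p$. It carries a Frobenius $\phi$ and a map $\theta$ to $R$. For $R=\CO_C$ we drop $R$ from the notation. Fix a compatible system $\epsilon=(\epsilon^{(k)})$ of primitive $p^k$-th roots of unity in $\BC_p$, and put $t=\log[\epsilon]$, $\bB^+_\cris=\bA_\cris[\frac1p]$ and $\bB_\cris=\bB^+_\cris[\frac1t]$. We need the following standard facts; see \cite{Fon}, \cite[\S\S8--9]{Col}, and for general $C$ \cite[Chapters 1, 4 and 6]{FF}.

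\begin{itemize}
\item[(F1)] $\bB^+_\cris$ embeds into the discrete valuation ring $\bB^+_\dR$, which has uniformizer $t$, residue map $\theta$ and fraction field $\bB_\dR$. One has $\phi(t)=pt$ and $\bB_\cris^{\phi=1}\cap\bB^+_\dR=\BQ_p$.
\item[(F2)] The Gau{\ss} norm $\bigl|\sum[x_k]p^k\bigr|=\max_k|x_k^{(0)}|\,p^{-k}$ on $W(\CO_C^\flat)[\frac1p]$ is multiplicative. The completion $\bB^+_{\max}$ contains $\bB^+_\cris$, and its unit ball $\bA_{\max}$ satisfies $\phi(\bA_{\max})\subset\bA_\cris\subset\bA_{\max}$.
\item[(F3)] Let $\Delta$ be an isocrystal over $\BF_p^\alg$ and let $w\in(\Delta\otimes\bB^+_\cris)^{\phi=1}$. If $\theta(w)=0$, then $w\in t\Delta\otimes\bB^+_\cris$. If all slopes of $\Delta$ are $\ge0$, then $w\in\Delta$.
\end{itemize}
We extend the Gau{\ss} norm to the fraction field of $\bB^+_\cris$, and we write $\|\cdot\|$ for the largest norm of an entry of a vector or matrix. The number $|t|$ does not depend on $C$.

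\begin{lemma}\label{LemDiv}
Let $w\in(\Delta\otimes\bB_\cris)^{\phi=1}$ lie in $t^m\Delta\otimes\bB^+_\dR$. Then $w\in t^m\Delta\otimes\bB^+_\cris$. If all slopes of $\Delta$ are $\ge-m$, then $w\in t^m\Delta$.
\end{lemma}

\begin{proof}
Write $w=t^jw'$ with $j\le m$ and $w'\in\Delta\otimes\bB^+_\cris$. Then $w'$ is fixed by $p^j\phi$. As long as $j<m$ we have $\theta(w')=0$, and (F3) for $(\Delta,p^j\phi)$ allows us to raise $j$ by one. Once $j=m$, the second part of (F3) gives the second assertion.
\end{proof}

The rings $\wt\bB^{]0,r]}$ and their union $\wt\bB^\dagger_\rig$ over all $r>0$ are needed only to match our definition with Hartl's. For them we use the following; see \cite[\S\S2--4]{Berger} and \cite[Chapter 11]{FF}.
\begin{itemize}
\item[(F4)] For $x\in\wt\bB^\dagger_\rig$ and $j\gg0$ the element $\phi^{-j}(x)$ converges in $\bB^+_\dR$. If it lies in $t^m\bB^+_\dR$ for all $j\gg0$, then $t^m$ divides $x$. The $\phi$-invariants of $\Delta\otimes\wt\bB^\dagger_\rig$ and of $\Delta\otimes\bB^+_\cris$ coincide, both having coordinates in the common subring $\bigcap_j\phi^j\bB^+_\cris$.
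\end{itemize}

\section{Periods of Filtered Isocrystals}\label{SectPeriods}

\begin{definition}\label{DefAdm}
The \emph{space of periods} of $\mu\in\Gr(C)$ is the $\BQ_p$-vector space
\[
H_\mu:=\bigl\{\,u\in(D\otimes\bB^+_\cris)^{\phi=1}:\ \theta(u)\in\Fil_\mu\,\bigr\}.
\]
We call $\mu$ \emph{admissible} if $H_\mu$ spans $D\otimes\bB_\dR$. This property is preserved when $C$ is enlarged. An analytic point $x\in\Gr^\an$ is called admissible if the associated point of $\Gr(C_x)$ is.
\end{definition}

\begin{lemma}\label{LemRank}
Let $H\subset H_\mu$ be a $\BQ_p$-subspace. Let $N$ be the intersection of its $\bB_\dR$-span with $D\otimes\bB^+_\dR$, and let $e$ be the rank of $N$. Assume that the map $\theta(N)\to D_C/\Fil_\mu$ has the maximal possible rank $m=\min(e,d)$. Then the wedge product of any $e$ elements of $H$ lies in $t^m\bigwedge^eD$, and $\dim_{\BQ_p}H=e$.
\end{lemma}

\begin{proof}
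The module $N$ is a direct summand of $D\otimes\bB^+_\dR$. Choose a basis of it whose last $e-m$ vectors reduce to a basis of $\theta(N)\cap\Fil_\mu$. The first $m$ coordinates of any element of $H$ are divisible by $t$. So a wedge product of $e$ such elements is divisible by $t^m$ over $\bB^+_\dR$. The slopes of $D$ lie in $[-1,0]$ and add up to $-d$, so those of $\bigwedge^eD$ are $\ge-m$. Lemma~\ref{LemDiv} now gives the first assertion.

Let $u_1,\dots,u_e\in H$ be linearly independent over $\bB_\dR$, with wedge product $w$. Write $u\in H$ as $\sum c_ju_j$ with $c_j\in\bB_\dR$. Replacing $u_j$ by $u$ in $w$ gives $c_jw$. Both $w$ and $c_jw$ are $\phi$-invariant elements of $t^m\bigwedge^eD$. Hence $c_j\in K_0^{\phi=1}=\BQ_p$.
\end{proof}

The rank condition is automatic for $e=h$. So if $\mu$ is admissible, then
\begin{equation}\label{EqDet}
\dim_{\BQ_p}H_\mu=h,\quad\text{and every basis of $H_\mu$ has determinant in }K_0^\times\, t^d .
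\end{equation}

Hartl's $\phi$-module \cite[Definition 5.2]{Har} is, in our normalization,
\[
\bM_\mu=\bigl\{\,x\in D\otimes\wt\bB^\dagger_\rig:\ \theta(\phi^{-j}x)\in\Fil_\mu\text{ for all }j\gg0\,\bigr\}.
\]
His set $\breve\CF^0_b$ consists of the points of $\breve\CF^\an$ at which $\bM_\mu$ has a basis of $h$ vectors fixed by $\phi$. By part (a) of the next proposition it is the preimage of the admissible locus in $\Gr^\an$.

\begin{proposition}\label{PropCompare}
Let $\mu\in\Gr(C)$, and give $D_C$ the filtration $\Fil^{-1}=D_C$, $\Fil^0=\Fil_\mu$, $\Fil^1=0$.
\begin{enumerate}
\item The point $\mu$ is admissible if and only if $\bM_\mu$ has a basis of $h$ vectors fixed by $\phi$.
\item If $\mu$ is admissible, it is weakly admissible.
\item If $C=\BC_p$ and $\mu$ is classical, then $H_\mu=V_\cris(D,\phi,\Fil^\bullet)$, and the converse of \textup{(b)} holds.
\end{enumerate}
\end{proposition}

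\begin{proof}
(a) By (F4) we have $\bM_\mu^{\phi=1}=H_\mu$, so the condition is sufficient. Conversely let $\mu$ be admissible, let $u_1,\dots,u_h$ be a basis of $H_\mu$, and let $x\in\bM_\mu$. Any $h$ vectors of $D\otimes\bB^+_\dR$ which reduce into $\Fil_\mu$ have determinant divisible by $t^d$. By (F4) the determinant of $(u_1,\dots,x,\dots,u_h)$ is therefore divisible by $t^d$ in $\wt\bB^\dagger_\rig$. By \eqref{EqDet} and Cramer's rule the $u_j$ form a basis of $\bM_\mu$.

(b) Let $D''$ be a quotient isocrystal of rank $e$ in which the image of $\Fil_\mu$ has codimension $m$, so that $t_H(D'')=-m$. The images of $e$ suitable periods have a non-zero wedge product $w$, and $w$ is divisible by $t^m$ over $\bB^+_\dR$. If $t_N(D'')\ge-m$, then $w\in t^m\bigwedge^eD''$ by Lemma~\ref{LemDiv}, and $\phi(w)=w$ forces $t_N(D'')=-m$. So $t_N(D'')\le t_H(D'')$ in any case.

(c) The lattice $\Fil^0(D_L\otimes_L\bB_\dR)$ is the preimage of $\Fil_\mu$ in $D\otimes\bB^+_\dR$. The equality thus follows from Lemma~\ref{LemDiv} with $m=0$. The converse of (b) is then the theorem of Colmez and Fontaine.
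\end{proof}

\section{Bounding Quasi-Isogenies}\label{SectIsog}

For a $p$-divisible group $Y$ over $R/p$ let $\BD(Y)$ be the value on $\bA_\cris(R)$ of its covariant Dieudonn\'e crystal \cite{Mes,BBM}. Its formation commutes with base change. We normalize Frobenius so that $\BQ_p/\BZ_p$ has slope $0$ and $\mu_{p^\infty}$ has slope $-1$. A \emph{quasi-homomorphism} is an element of $\Hom(Y,Y')\otimes\BQ$. Over $\CO_C/p$ we let $\|f\|$ be the norm of the matrix of $\BD(f)$ with respect to any $\bA_\cris$-bases. By (F2) this is well defined, and homomorphisms have norm $\le1$. Here is a partial converse.

\begin{lemma}\label{LemInt}
A quasi-homomorphism $f$ over $\CO_C/p$ with $\|f\|\le p^{-1}$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $f_j$ be the pullback of $f$ under the $j$-th power of the Frobenius of $\CO_C/p$. The matrix of $\BD(f_j)$ arises from that of $\BD(f)$ by applying $\phi^j$. For $j\ge1$ it has entries in $p\bA_\cris$ by (F2).

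In particular $f_1$ is a homomorphism over the residue field of $C$, by classical Dieudonn\'e theory. Write $f_1=p^{-k}g$ with a homomorphism $g$. Over an $\CO_C/p$-algebra, $f_1$ is a homomorphism if and only if $g$ kills the $p^k$-torsion. This condition is the vanishing of finitely many elements of $\CO_C/p$. They lie in the maximal ideal, so they are killed by a power of Frobenius. Hence $f_j$ is a homomorphism for $j\gg0$.

Now suppose that $f_{j+1}$ is a homomorphism for some $j\ge0$. The Frobenius of $\CO_C/p$ is surjective, and its kernel has vanishing $p$-th power. The kernel thus carries nilpotent divided powers, with $\gamma_k=0$ for $k\ge p$. Since $\BD(f_{j+1})\equiv0\bmod p$, the map which $f_{j+1}$ induces on the values of the crystals at this thickening is zero. So it respects the Hodge filtrations, and $f_{j+1}$ lifts to a homomorphism by the Grothendieck--Messing theorem \cite[V.1.6]{Mes}. By rigidity this lift is $f_j$. Descending induction shows that $f_0=f$ is a homomorphism.
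\end{proof}

\begin{lemma}\label{LemDual}
Let $Y$ be a $p$-divisible group of height $h$ over $\CO_C$. Let $\alpha:(\BQ_p/\BZ_p)^h\to Y$ be given by a basis of $T_pY=\Hom(\BQ_p/\BZ_p,Y)$, and let $A$ be the matrix of $\BD(\alpha\bmod p)$. Then $\det A\ne0$, $\|A\|\le1$ and $\|A^{-1}\|\le|t|^{-1}$.
\end{lemma}

\begin{proof}
The dual basis of $T_p(Y^\vee)=\Hom(Y,\mu_{p^\infty})$ gives $\beta:Y\to\mu_{p^\infty}^h$ with $\beta\alpha=\epsilon\cdot\mathrm{Id}$. Here $\epsilon$ is viewed as a homomorphism $\BQ_p/\BZ_p\to\mu_{p^\infty}$, and up to sign $\BD(\epsilon)$ is multiplication by $t$; see \cite[\S6]{Fal99}. Hence $\pm tA^{-1}$ is the matrix of $\BD(\beta)$, which has norm $\le1$.
\end{proof}

Choose a $p$-divisible group $\bX$ over $\BF_p^\alg$ with isocrystal $D$. It has height $h$ and dimension $d$. We use a basis of its Dieudonn\'e module as basis of $D$. Let $\breve\CG^\an$ be the generic fiber of the Rapoport--Zink space of $\bX$ \cite[Theorem 2.16]{RZ}. Its $C$-valued points are the pairs $(Y,\eta)$, where $Y$ is a $p$-divisible group over $\CO_C$ and $\eta:\bX_{\CO_C/p}\to Y_{\CO_C/p}$ is a quasi-isogeny. The \emph{period morphism} $\breve\pi:\breve\CG^\an\to\Gr^\an$ sends $(Y,\eta)$ to the Hodge filtration of $Y$, transported to $D_C$ by $\theta(\BD(\eta))^{-1}$. It is \'etale; see \cite[Proposition 5.17]{RZ} and, for Berkovich spaces, \cite[Lemme 2.3.24]{Far}. Therefore
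\[
\Omega:=\breve\pi(\breve\CG^\an)
\]
is open, and every $C$-valued point of $\Omega$ lifts to a $C$-valued point of $\breve\CG^\an$. Moreover $\Omega\ne\emptyset$, because $\bX$ lifts to $W(\BF_p^\alg)$.

Consider the $p$-adically separated, torsion free $\BZ_p$-module
\[
U(R):=\Hom_{R/p}(\BQ_p/\BZ_p,\bX)=\varprojlim_k\bX[p^k](R/p),
\]
and for $\tau\in U(R)$ the $\phi$-invariant vector $u(\tau):=\BD(\tau)(1)\in D\otimes\bA_\cris(R)[\frac1p]$. For $R=\CO_C$ we have $\|u(\tau)\|\le1$. Lemma~\ref{LemInt}, applied to $\tau/p$, shows that
\begin{equation}\label{EqLower}
\|u(\tau)\|>p^{-2}\qquad\text{for }\tau\in U(\CO_C)\smallsetminus p\,U(\CO_C).
\end{equation}
In particular $u$ is injective on $U(\CO_C)$. For $\mu\in\Gr(C)$ put
\[
\Lambda_\mu:=\{\,\tau\in U(\CO_C):\ u(\tau)\in H_\mu\,\}.
\]
This is a saturated submodule of $U(\CO_C)$.

\begin{proposition}\label{PropBound}
Let $\mu\in\Omega(C)$.
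\begin{enumerate}
\item The point $\mu$ is admissible. For every $(Y,\eta)$ above $\mu$ the map $\tau\mapsto\BD(\eta^{-1}\tau)(1)$ identifies $V_pY$ with $H_\mu$. Every lattice in $H_\mu$ equals $T_pY$ for some such pair.
\item The $\BZ_p$-module $\Lambda_\mu$ is free of rank $h$. Let $P$ be the matrix whose columns are the images under $u$ of a basis. Then there is a pair $(Y,\eta)$ above $\mu$ with
\[
\|\eta^{-1}\|\le|t|^{-1}\qquad\text{and}\qquad\|\eta\|\le|\det P|^{-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) An element of $T_pY$ is a homomorphism over $\CO_C$, so it respects the Hodge filtrations. That of $\BQ_p/\BZ_p$ is everything. Hence the map takes values in $H_\mu$. By Lemma~\ref{LemDual} its image spans $D\otimes\bB_\dR$. So $\mu$ is admissible, and the map is bijective by \eqref{EqDet}.

A lattice containing $T_pY$ defines a finite subgroup of the generic fiber of $Y$. Dividing $Y$ by its schematic closure gives an isogenous group which has this lattice as its Tate module, and the point $\mu$ does not change. Multiplying $\eta$ by powers of $p$ we reach all lattices.

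(b) Every element of $\eta^{-1}V_pY$ has a $p$-power multiple in $U(\CO_C)$. So $u(\Lambda_\mu)$ contains a lattice of $H_\mu$. It contains no $\BQ_p$-line, because it is $p$-adically separated. Thus it is a lattice, and we choose $(Y,\eta)$ with this Tate module. For the corresponding basis of $T_pY$ we get $P=\BD(\eta)^{-1}A$, with $A$ as in Lemma~\ref{LemDual}. That is,
\[
\BD(\eta^{-1})=PA^{-1}\qquad\text{and}\qquad\BD(\eta)=AP^{-1}.
\]
We have $\|P\|\le1$, and hence $\|P^{-1}\|\le|\det P|^{-1}$. Both estimates now follow from Lemma~\ref{LemDual}.
\end{proof}

\section{The Image of the Period Morphism}\label{SectImage}

Let $\BA^\ell\subset\Gr$ be one of the standard affine charts, where $\ell=d(h-d)$. On it $\Fil_\mu$ is cut out by $d$ linear equations whose coefficients are $0$, $1$ and the coordinates of $\mu$.

To pass to the limit we use the following construction, whose elementary properties are proved in Appendix~\ref{AppLimits}. Let $(C_i)_{i\in I}$ be a family of fields and fix an ultrafilter on $I$, along which all limits are taken. Put $R=\prod_i\CO_{C_i}$. The \emph{limit field} $C_\infty$ is the quotient of the ring $R[\frac1p]$ of bounded families by the families tending to zero. An object $z$ over $R$ has components $z_i$ and a base change $z_\infty$ to $\CO_{C_\infty}$.

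\begin{proposition}\label{PropLimit}
Let $\mu_i\in\BA^\ell(C_i)$ be a bounded family of points of $\Omega$, with limit $\mu_\infty\in\BA^\ell(C_\infty)$.
\begin{enumerate}
\item There is a $\BQ_p$-subspace $H\subset H_{\mu_\infty}$ of dimension $h$ which is stable under every family $(\sigma_i)$ of isometric $K_0$-automorphisms of the $C_i$ with $\sigma_i\mu_i=\mu_i$.
\item If $\mu_\infty$ is admissible, then $\mu_\infty\in\Omega(C_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $U(R)=\prod_iU(\CO_{C_i})$, because the $\bX[p^k]$ are affine. Let $\tau$ belong to the submodule $\Lambda=\prod_i\Lambda_{\mu_i}$. The vector $\theta(u(\tau))\in D\otimes R[\frac1p]$ satisfies the equations of $\Fil_{\mu_i}$ in each component. Hence $u(\tau_\infty)\in H_{\mu_\infty}$. Let $H$ be the $\BQ_p$-span of these vectors. It is stable under $(\sigma_i)$ because $\Lambda$ is. By Lemma~\ref{LemLimits}(b) we have
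\begin{equation}\label{EqNormLimit}
\|u(\tau_\infty)\|=\lim\|u(\tau_i)\|.
\end{equation}

Choose $\tau^1,\dots,\tau^h\in\Lambda$ whose components form a basis of $\Lambda_{\mu_i}$ for every $i$. Any $\tau\in\Lambda$ has components $\sum_ja_{j,i}\tau^j_i$ with $a_{j,i}\in\BZ_p$. The limits $a_j=\lim a_{j,i}$ exist because $\BZ_p$ is compact. Applying \eqref{EqNormLimit} to $\tau-\sum a_j\tau^j$ we find $u(\tau_\infty)=\sum a_ju(\tau^j_\infty)$. So the $u(\tau^j_\infty)$ span $H$. If $(a_j)\in\BZ_p^h$ is not divisible by $p$, then $\|\sum a_ju(\tau^j_\infty)\|\ge p^{-2}$ by \eqref{EqLower} and \eqref{EqNormLimit}. So they form a basis of $H$.

(b) Let $P$ be the matrix over $\bA_\cris(R)$ with columns $u(\tau^j)$. By \eqref{EqDet} we have $H=H_{\mu_\infty}$ and $\det P_\infty\ne0$. By Lemma~\ref{LemLimits}(b) the numbers $|\det P_i|$ are bounded away from zero on a member of the ultrafilter. We replace $I$ by this member, which does not change $C_\infty$. Proposition~\ref{PropBound}(b) and Lemma~\ref{LemInt} give pairs $(Y_i,\eta_i)$ above $\mu_i$ and an integer $k$, \emph{independent of $i$}, such that $p^k\eta_i$ and $p^k\eta_i^{-1}$ are homomorphisms.

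The Hopf algebra of $Y_i[p^j]$ is free of rank $p^{jh}$ over $\CO_{C_i}$. So the product over $i$ is a Hopf algebra which is free of the same rank over $R$. For varying $j$ these products define a $p$-divisible group $Y$ over $R$. In the same way the $p^k\eta_i$ and the $p^k\eta_i^{-1}$ define homomorphisms between $\bX_{R/p}$ and $Y_{R/p}$ whose composites are $p^{2k}$. We obtain a quasi-isogeny $\eta$ over $R/p$ with components $\eta_i$. The Hodge filtration of $Y$, transported to $D\otimes R[\frac1p]$, satisfies the equations of $\Fil_{\mu_i}$ in each component. Therefore $\breve\pi(Y_\infty,\eta_\infty)=\mu_\infty$.
\end{proof}

For $r>0$ let $L_r$ be the completion of $\BC_p(T_1,\dots,T_\ell)$ for the Gau{\ss} norm $|\sum c_\nu T^\nu|=\max|c_\nu|\,r^{|\nu|}$. For $a\in\BA^\ell(\BC_p)$ let $x_{a,r}\in\Gr^\an$ be the image of $a+T\in\BA^\ell(L_r)$. We call these points \emph{Gau{\ss} points}. Let $x_{a,0}$ be the image of $a$. The path $r\mapsto x_{a,r}$ is continuous on $[0,\infty)$, and $x_{a,r}=x_{a',r}$ for $r\ge\|a-a'\|$.

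\begin{lemma}\label{LemKummer}
Let $(r_i)_{i\in\BN}$ be positive numbers converging to $r\in(0,\infty)$, and fix a non-principal ultrafilter on $\BN$. Let $C_i$ be the completed algebraic closure of $L_i:=L_{r_i}$, and let $\Gamma=\prod_i\Gal(L_i^\alg/L_i)$ act on $C_\infty$. Then $T_1,\dots,T_\ell\in C_\infty$ are algebraically independent over the ring $F:=\theta\bigl(\bB^+_\dR(C_\infty)^\Gamma\bigr)$, and $F$ contains $\BC_p$.
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes $\bB^+_\dR(\BC_p)$. So $\BC_p\subset F$, and $t$ is fixed. Choose compatible $p$-power roots of the $T_j$ in each $C_i$, and let $L_i'$ be the field they generate over $L_i$. The monomials $T^\alpha$ with $\alpha\in(\BZ[\frac1p]\cap[0,1))^\ell$ form an orthogonal basis of $L'_i$ over $L_i$, as one sees from the Gau{\ss} norm in the variables $T_j^{1/p^k}$. The chosen roots define elements $T_j^\flat$ of the fraction field of $\CO_{C_\infty}^\flat$. They satisfy $\sigma T^\flat_j=\epsilon^{c_j(\sigma)}T^\flat_j$ with $c_j(\sigma)\in\BZ_p$ for $\sigma\in\Gamma$. Note that $T_j\ne0$ in $C_\infty$, because $r>0$.

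Suppose that $Q(T)=0$ for a non-zero polynomial $Q$ over $F$, chosen of minimal degree. Lift $Q$ to a polynomial $\wt Q$ with $\Gamma$-invariant coefficients in $\bB^+_\dR$. Then $\wt Q([T^\flat])$ is divisible by $t$, and we put $g=\theta\bigl(t^{-1}\wt Q([T^\flat])\bigr)\in C_\infty$. Since $[\epsilon^c]\equiv1+ct\bmod t^2$, Taylor's formula gives
\begin{equation}\label{EqCocycle}
\sigma g-g=\sum_jc_j(\sigma)\,q_j\quad\text{for all }\sigma\in\Gamma,\qquad\text{where }q_j:=T_j\,\frac{\partial Q}{\partial T_j}(T).
\end{equation}
The $q_j$ are fixed by $\Gamma$, and $g$ is fixed by $\prod_i\Gal(L_i^\alg/L_i')$. By Lemma~\ref{LemLimits}(c) they are represented by families $q_{j,i}\in L_i$ and $g_i\in L_i'$.

Fix $j$. Choose $\sigma_i\in\Gal(L_i^\alg/L_i)$ which multiplies $T_j^{1/p^k}$ by $\epsilon^{(k)}$ for all $k$ and fixes the roots of the other variables. In the basis $(T^\alpha)$ the element $\sigma_ig_i-g_i$ has constant coefficient zero. By orthogonality,
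\[
|q_{j,i}|\le|\sigma_ig_i-g_i-q_{j,i}|,
\]
and the right hand side tends to zero by \eqref{EqCocycle}. So $q_j=0$. Thus all partial derivatives of $Q$ vanish at $T$, and by minimality they are zero. Then $Q$ is a non-zero constant, which is absurd.
\end{proof}

\begin{proposition}\label{PropGauss}
Every Gau{\ss} point lies in $\Omega$.
\end{proposition}

\begin{proof}
For fixed $a$ the set $S_a=\{r>0:x_{a,r}\in\Omega\}$ is open. We show that it is closed in $(0,\infty)$. Let $r_i\in S_a$ converge to $r>0$, and keep the notation of Lemma~\ref{LemKummer}. The points $\mu_i=a+T\in\BA^\ell(C_i)$ have the limit $\mu_\infty=a+T$, which lies above $x_{a,r}$. Proposition~\ref{PropLimit}(a) gives a $\Gamma$-stable subspace $H\subset H_{\mu_\infty}$ of dimension $h$. Define $N$ and $e$ as in Lemma~\ref{LemRank}.

After permuting the basis of $D$, the direct summand $N$ is spanned by the columns of a unique matrix of the form $\binom{\mathrm{Id}_e}{Z}$ over $\bB^+_\dR$. As $N$ is $\Gamma$-stable, $Z$ is $\Gamma$-invariant. So $\theta(N)$ is defined over $F$. On the other hand, by Lemma~\ref{LemKummer}, $\mu_\infty$ is a generic point of the Grassmannian over the fraction field of $F$. Hence $\theta(N)\to D_{C_\infty}/\Fil_{\mu_\infty}$ has maximal rank, since this is a non-empty Zariski open condition defined over that field. Lemma~\ref{LemRank} yields $e=\dim H=h$. So $\mu_\infty$ is admissible, and $r\in S_a$ by Proposition~\ref{PropLimit}(b).

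Thus each $S_a$ is either empty or all of $(0,\infty)$. The chart is dense in $\Gr^\an$, so the non-empty open set $\Omega$ contains a classical point $x_{a_0,0}$ of it. Then $S_{a_0}$ contains all small $r$, and hence all $r$. For any $a$ we have $x_{a,r}=x_{a_0,r}$ for large $r$, and so $S_a=(0,\infty)$.
\end{proof}

\begin{theorem}\label{ThmImage}
The image $\Omega$ of the period morphism is the set of admissible points of $\Gr^\an$. In particular this set is open. It is also dense and connected.
\end{theorem}

\begin{proof}
Every classical point of a chart is a limit of Gau{\ss} points. So the Gau{\ss} points of that chart form a dense subset of $\Gr^\an$, and this subset is connected. By Proposition~\ref{PropGauss} the set $\Omega$ is dense and connected. Its points are admissible by Proposition~\ref{PropBound}(a).

Conversely let $x$ be admissible. Choose a bounded open neighborhood of $x$ in a chart, and let $I$ be its intersection with $\Omega$. Since $x$ lies in the closure of $I$, there is an ultrafilter on $I$ which converges to $x$. For $i\in I$ let $\mu_i\in\BA^\ell(C_i)$ be the associated geometric point. By Lemma~\ref{LemLimits}(a) the limit $\mu_\infty$ lies above $x$. The embedding $\CH(x)\to C_\infty$ extends to $C_x$, so $\mu_\infty$ is admissible. Proposition~\ref{PropLimit}(b) shows that $x\in\Omega$.
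\end{proof}

\section{The Minuscule Case}\label{SectMin}

We first descend the Tate module, following de Jong. The rational Tate module of the universal $p$-divisible group is a local system of $\BQ_p$-vector spaces on $\breve\CG^\an$, and such local systems satisfy \'etale descent \cite[Proposition 6.2 and Definition 4.1]{dJ}. Suppose that a smooth analytic space $S$ maps to the Rapoport--Zink spaces of two groups $\bX$ and $\bX'$. By \cite[Proposition 6.6]{dJ}, which is a form of the Grothendieck--Messing theorem, a morphism of isocrystals $D\to D'$ respecting the two filtrations over $S$ comes from a unique morphism between the two $p$-divisible groups up to isogeny over $S$. So it induces a morphism of their rational Tate modules.

Apply this to the identity of $D$ and to $S=\breve\CG^\an\times_\Omega\breve\CG^\an$. We obtain a descent datum for the \'etale surjection $\breve\CG^\an\to\Omega$, and hence a local system $\CV$ on $\Omega$. The isomorphisms $V_pY\cong H_\mu$ of Proposition~\ref{PropBound}(a) are compatible with this descent datum and with automorphisms of $C$. Therefore
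\begin{equation}\label{EqStalk}
\CV_\mu=H_\mu\quad\text{for all }\mu\in\Omega(C),\text{ compatibly with the Galois actions.}
\end{equation}
By the same result of de Jong, a morphism of isocrystals which respects the filtrations over a smooth base induces a morphism of these local systems. On stalks it is the obvious map of periods. We refer to this as the \emph{functoriality} of $\CV$.

\begin{theorem}\label{ThmOpen}
Let $(G,b,\{\mu\})$ and $V$ satisfy \eqref{EqHyp}.
\begin{enumerate}
\item The set $\breve\CF^0_b$ is a paracompact open subspace of $\breve\CF^\an$. It is stable under $J(\BQ_p)$, it is contained in $\breve\CF^{wa}_b$, and it has the same classical points as $\breve\CF^{wa}_b$.
\item If $b$ is decent with the integer $s$, then $\breve\CF^0_b$ is the base change of a paracompact open subspace of $(\CF\otimes_EE_s)^\an$, where $E_s=E\BQ_{p^s}$.
\item There is a local system of $\BQ_p$-vector spaces on $\breve\CF^0_b$ whose fiber at each classical point $\mu$ is the Galois representation $V_\cris(\ul D_{b,\mu}(V))$.
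\item The set $\breve\CF^0_b$ does not depend on the choice of $V$ in \eqref{EqHyp}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{PropCompare}(a) and Theorem~\ref{ThmImage}, $\breve\CF^0_b$ is the preimage of $\Omega$. So it is open. The compact Hausdorff space $\breve\CF^\an$ is a finite union of affinoids. Each of them embeds into $\BR^\BN$, because its algebra has a countable dense subset. Hence $\breve\CF^\an$ is metrizable, and all its subspaces are paracompact. An element $\gamma\in J(\BQ_p)$ maps $H_\mu$ onto $H_{\gamma\mu}$, so it preserves admissibility. The remaining assertions are Proposition~\ref{PropCompare}(b) and (c).

(b) Here $b\in G(\BQ_{p^s})$ by \cite[Corollary 1.9]{RZ}. So $D$ is defined over $\BQ_{p^s}$, and Definition~\ref{DefAdm} makes sense for points of $(\CF\otimes_EE_s)^\an$. The projection from $\breve\CF^\an$ to this space does not change the fields $C_x$. Thus $\breve\CF^0_b$ is the preimage of the set of admissible points. The projection is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So that set is open, and it is paracompact as in (a).

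(c) By Proposition~\ref{PropCompare}(c) and our normalization, $V_\cris(\ul D_{b,\mu}(V))=t^{-n}H_\mu$. By \eqref{EqStalk} the pullback of the Tate twist $\CV(-n)$ has the required fibers.

(d) Represent a $C$-valued point of $\breve\CF$ by a cocharacter $\mu$. It lifts to a cocharacter $\tilde\mu$ over $\bB^+_\dR$, because it is conjugate to one defined over $\BQ_p^\alg\subset\bB^+_\dR$ and $G$ is smooth. For $W\in\Rep_{\BQ_p}G$ put
\[
\Xi(W)=\tilde\mu(t)^{-1}(W\otimes\bB^+_\dR)\qquad\text{and}\qquad H(W)=(W\otimes\bB_\cris)^{b\phi=1}\cap\Xi(W).
\]
Call $W$ \emph{good} if $H(W)\otimes\bB_\cris\to W\otimes\bB_\cris$ and $H(W)\otimes\bB^+_\dR\to\Xi(W)$ are bijective. By (F1) this holds as soon as $H(W)$ contains a common basis of the two targets. So the good representations are closed under sums, direct summands, tensor products and duals. Since $G$ is reductive, all representations are good if one faithful representation is.

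For $V$ as in \eqref{EqHyp}, the lattice $t^n\Xi(V)$ is the preimage of $\Fil_\mu$ in $D\otimes\bB^+_\dR$. It has colength $d$, and $H(V)=t^{-n}H_\mu$ by Lemma~\ref{LemDiv}. By \eqref{EqDet}, $V$ is therefore good if and only if $\mu$ is admissible with respect to $V$. The assertion follows.
\end{proof}

\section{PEL Period Morphisms}\label{SectPEL}

Fix data of type EL or PEL as in \cite[Chapter 3]{RZ}. So $B$ is a semisimple $\BQ_p$-algebra with a maximal order $\CO_B$, $V$ is a $B$-module, and $\CL$ is a multichain of $\CO_B$-lattices in $V$. In the PEL case $V$ carries a non-degenerate alternating form compatible with an involution of $B$, and $\CL$ is self-dual. The group $G$ consists of the $B$-linear automorphisms, respectively similitudes, of $V$. The case $G=\GL(V)$ is included by taking $B=\BQ_p$. As is implicit in the use of Kottwitz's invariant in \cite{Har}, $G$ is taken to be connected. Since $G$ contains the scalars, we may normalize $b$ and $\{\mu\}$ so that $V$ satisfies \eqref{EqHyp} with $n=0$; see Remark~\ref{RemTwist}.

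Let $\breve\CM^\an$ be the generic fiber of the associated Rapoport--Zink space \cite[Theorem 3.25]{RZ}, and let $\breve\pi:\breve\CM^\an\to\breve\CF^\an$ be its period morphism, which is again \'etale. A $C$-valued point of $\breve\CM^\an$ is a family $(Y_\Lambda,\eta_\Lambda)_{\Lambda\in\CL}$ of points of $\breve\CG^\an(C)$, all with the same Hodge filtration, such that the action of $B$ on $\bX$ induces an action of $\CO_B$ on each $Y_\Lambda$. By \cite[Definition 3.21 and 3.23(c),(d)]{RZ} the conditions imposed on it amount to the following.
\begin{itemize}
\item[(1)] For $\Lambda\subset\Lambda'$ the map $\eta_{\Lambda'}\eta_\Lambda^{-1}$ lifts to an isogeny. For each simple factor of $B$ the degree of the corresponding component equals the order of the corresponding component of $\Lambda'/\Lambda$.
\item[(2)] Every $a\in B^\times$ normalizing $\CO_B$ induces an isomorphism $Y_\Lambda\to Y_{a\Lambda}$.
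\item[(3)] In the PEL case, one $\BQ_p^\times$-multiple of the polarization of $\bX$ induces isomorphisms $Y_\Lambda\to(Y_{\Lambda^\vee})^\vee$ for all $\Lambda$.
\item[(4)] The action of $\CO_B$ on $\Lie Y_\Lambda$ satisfies the determinant condition given by $\{\mu\}$.
\end{itemize}

By a \emph{form of $V$} we mean a $B$-module, equipped in the PEL case with a pairing into a $\BQ_p$-line, which becomes isomorphic to $V$ over $\BQ_p^\alg$. The automorphism group of $V$ as a form is $G$. So evaluation at $V$ is an equivalence from $\BQ_p$-valued fiber functors on $\Rep_{\BQ_p}G$ to forms of $V$, both groupoids being that of $G$-torsors \cite[Theorem 3.2]{DM}. Let $\wt\omega$ be the fiber functor with class $\kappa(b)-\mu^\#\in\mathrm H^1(\BQ_p,G)$; see \cite[1.19]{RZ}. Put $\wt V=\wt\omega(V)$ and $\wt G=\Aut^\otimes(\wt\omega)$. Wintenberger's theorem \cite[Corollary to Proposition 4.5.3]{Win} says that at every weakly admissible classical point $\mu$ the fiber functor $V_\cris(\ul D_{b,\mu}(\,\cdot\,))$ is isomorphic to $\wt\omega$.

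For $\mu\in\breve\CF^0_b(C)$ the space $H_\mu$ is a $B$-module, and in the PEL case it has a pairing into the line $\BQ_pt$. A \emph{multichain of type $(\CL)$} in such a module is a family of $\CO_B$-lattices $(T_\Lambda)_{\Lambda\in\CL}$ with the following properties. For $\Lambda\subset\Lambda'$ one has $T_\Lambda\subset T_{\Lambda'}$, with the same index in each simple factor. For $a$ as in (2) one has $T_{a\Lambda}=aT_\Lambda$. In the PEL case the pairing between $T_\Lambda$ and $T_{\Lambda^\vee}$ is perfect, with values in a lattice of the line which is independent of $\Lambda$.

\begin{lemma}\label{LemFiber}
For $\mu\in\breve\CF^0_b(C)$, taking Tate modules is a bijection from the fiber of $\breve\CM^\an(C)$ over $\mu$ to the set of multichains of type $(\CL)$ in $H_\mu$.
\end{lemma}

\begin{proof}
We use two facts about $p$-divisible groups $Y,Y'$ over $\CO_C$. First, a quasi-homomorphism over $\CO_C/p$ which respects the Hodge filtrations over $C$ lifts to a quasi-homomorphism over $\CO_C$. This follows from rigidity and the Grothendieck--Messing theorem for the ideal $(p^2)$. Secondly, a quasi-homomorphism $f$ over $\CO_C$ is a homomorphism if and only if $f(T_pY)\subset T_pY'$. Indeed, suppose that the inclusion holds and that $p^kf$ is a homomorphism. Then $p^kf$ kills the generic fiber of $Y[p^k]$, and by flatness it kills $Y[p^k]$. Moreover the degree of an isogeny is the index of the Tate modules.

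Together with Proposition~\ref{PropBound}(a) this shows that the pairs $(Y,\eta)$ above $\mu$ correspond bijectively to the lattices in $H_\mu$. The subspace $\Fil_\mu$ is $B$-stable, and in the PEL case it is its own orthogonal. So the elements of $B$ and the polarization lift to quasi-homomorphisms over $\CO_C$. By the second fact, the existence of the $\CO_B$-actions and the conditions (1)--(3) say exactly that the Tate modules form a multichain of type $(\CL)$. Condition (4) is an identity of polynomials over $\CO_C$ and can be tested over $C$. There it holds because $\Lie Y_\Lambda\otimes C=D_C/\Fil_\mu$.
\end{proof}

Suppose that $\ul\CV$ is a tensor functor to local systems whose geometric fibers are isomorphic to $\wt\omega$. For a compact open subgroup $\wt K\subset\wt G(\BQ_p)$ let $\breve\CE_{\wt K}$ be the \'etale covering space whose fiber at $\mu$ is the set of isomorphisms of forms $\wt V\to\ul\CV(V)_\mu$ modulo $\wt K$. Rapoport and Zink \cite[5.32--5.39]{RZ} define a second tower $\breve\CM^\an_{\wt K}$. Fix a multichain of type $(\CL)$ in $\wt V$. If $\wt K$ stabilizes it, then $\breve\CM^\an_{\wt K}$ is the finite \'etale space over $\breve\CM^\an$ which classifies isomorphisms modulo $\wt K$ from this multichain to that of the Tate modules. The other members of the tower are finite quotients of these. On both towers $\wt G(\BQ_p)$ acts by Hecke correspondences, through its action on $\wt V$.

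\begin{theorem}\label{ThmPEL}
Suppose that $\breve\CM^\an$ is not empty.
\begin{enumerate}
\item The image of $\breve\pi:\breve\CM^\an\to\breve\CF^\an$ is $\breve\CF^0_b$.
\item For every $\Lambda\in\CL$ the rational Tate module of the universal group $Y_\Lambda$ descends to one and the same local system $\CV$ on $\breve\CF^0_b$. There is a tensor functor $\ul\CV$ from $\Rep_{\BQ_p}G$ to local systems on $\breve\CF^0_b$ which satisfies \eqref{EqRZ} and $\ul\CV(V)=\CV$.
\item There are canonical Hecke equivariant isomorphisms $\breve\CM^\an_{\wt K}\cong\breve\CE_{\wt K}$ over $\breve\CF^0_b$. Moreover $\breve\CM^\an$ is the space of multichains of type $(\CL)$ in $\CV$.
\item The functor $\ul\CV$ has a canonical $J(\BQ_p)$-linearization, and the isomorphisms in \textup{(c)} are $J(\BQ_p)$-equivariant.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). Each $Y_\Lambda$ defines a morphism $\breve\CM^\an\to\breve\CG^\an$ compatible with the period morphisms. So $\breve\pi$ lands in $\breve\CF^0_b$, and $V_pY_\Lambda$ is the pullback of the local system $\CV$ of Section~\ref{SectMin}. We restrict $\CV$ to $\breve\CF^0_b$. By functoriality it carries an action of $B$. In the PEL case the polarization gives it a pairing into $\BQ_p(1)$.

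At a classical point its stalk is $V_\cris(\ul D_{b,\mu}(V))$, by \eqref{EqStalk} and Proposition~\ref{PropCompare}(c). This form is isomorphic to $\wt V$. Each connected component of $\breve\CF^0_b$ is open, so it contains a classical point. The stalk functors at any two geometric points of a component are isomorphic \cite[Theorems 2.9 and 4.2]{dJ}. Hence
\begin{equation}\label{EqForm}
H_\mu\cong\wt V\quad\text{as forms of $V$, for every }\mu\in\breve\CF^0_b(C).
\end{equation}
The \'etale fundamental group of a component acts on a stalk by automorphisms of the form, that is, through $\wt G(\BQ_p)$. It therefore acts continuously on $\wt\omega(W)$ for all $W\in\Rep_{\BQ_p}G$, and by \cite[Theorem 4.2]{dJ} this defines $\ul\CV$. At a classical point $\mu$, both fiber functors in \eqref{EqRZ} correspond to the form $H_\mu$ with its Galois action. So \eqref{EqRZ} holds.

(a) A geometric point of $\breve\CM^\an$ gives a multichain of type $(\CL)$ in one of the $H_\mu$. By \eqref{EqForm} there is then such a multichain in $\wt V$ and in every $H_\mu$. By Lemma~\ref{LemFiber} no fiber of $\breve\pi$ over $\breve\CF^0_b$ is empty.

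(c) We may assume that $\wt K$ stabilizes the chosen multichain in $\wt V$, since the general case follows by taking finite quotients. A level structure on the Tate modules induces one on $\breve\pi^*\CV$. This defines morphisms $\breve\CM^\an_{\wt K}\to\breve\CE_{\wt K}$ over $\breve\CF^0_b$, which are Hecke equivariant by construction. A class of isomorphisms $\wt V\to H_\mu$ modulo $\wt K$ determines a multichain in $H_\mu$, and hence by Lemma~\ref{LemFiber} a unique point of $\breve\CM^\an$ above $\mu$. So the morphisms are bijective on $C$-valued points for all $C$. They are \'etale, since source and target are \'etale over $\breve\CF^0_b$. Thus they are bijective and locally finite \'etale of degree one, that is, isomorphisms. The same reasoning applies to the morphism from $\breve\CM^\an$ to the covering space of multichains in $\CV$.

(d) An element $\gamma\in J(\BQ_p)$ is an automorphism of $D$ which carries $\Fil_\mu$ to $\Fil_{\gamma\mu}$. It commutes with $B$ and respects the pairing up to a factor in $\BQ_p^\times$. By functoriality it induces an isomorphism $\CV\to\gamma^*\CV$ of local systems of forms, and hence an isomorphism $\ul\CV\to\gamma^*\ul\CV$. On stalks this is $\gamma:H_\mu\to H_{\gamma\mu}$, so the cocycle condition holds. On $\breve\CM^\an_{\wt K}$ the element $\gamma$ replaces $\eta_\Lambda$ by $\eta_\Lambda\gamma^{-1}$. This composes the identification $V_pY_\Lambda\cong H_\mu$ of Proposition~\ref{PropBound}(a) with the same map $\gamma$. So the two actions agree on geometric points. As the spaces are \'etale over $\breve\CF^0_b$, they agree.
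\end{proof}

\begin{remark}\label{RemTwist}
In \cite{Har} the Dieudonn\'e module of $\bX$ is normalized so that $n=1$. Replacing $b$ by $p^nb$ and $\mu(z)$ by $z^n\mu(z)$ changes neither $\breve\CF^0_b$ nor $\wt G$ nor the moduli spaces. It replaces $V_\cris(\ul D_{b,\mu}(V))$ by its twist by $\BQ_p(-n)$. So in any other normalization the tensor functor satisfying \eqref{EqRZ} is the one attached to the local system of forms $\CV(-n)$. We chose $n=0$ so that no twist intervenes between $V_\cris$ and the Tate module.
\end{remark}

\appendix
\section{Limits of Valued Fields}\label{AppLimits}

Let $(C_i)_{i\in I}$ be complete algebraically closed extensions of $K_0$, fix an ultrafilter on $I$, and put $R=\prod_i\CO_{C_i}$. Then $(y_i)\mapsto\lim|y_i|$ is a multiplicative semi-norm on the ring $R[\frac1p]$ of bounded families. The quotient by its kernel is a valued field $C_\infty$. It is complete, because its absolute value is the quotient norm of the supremum norm. It is algebraically closed, because monic polynomials of fixed degree with bounded coefficients have bounded roots.

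\begin{lemma}\label{LemLimits}
\begin{enumerate}
\item Let $\mu_i\in\BA^\ell(C_i)$ be a bounded family whose images in $(\BA^\ell_{K_0})^\an$ converge to $x$. Then $\mu_\infty$ lies above $x$.
\item For $z\in\bA_\cris(R)$ the Gau{\ss} norms satisfy $|z_\infty|=\lim|z_i|$.
\item Let $I=\BN$ with a non-principal ultrafilter. Suppose that $C_i$ is the completion of $L_i^\alg$, where $L_i$ is algebraic over a complete extension of $K_0$. Then every element of $C_\infty$ fixed by $\prod_i\Gal(L_i^\alg/L_i)$ is represented by a family in $\prod_iL_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every polynomial $f$ over $K_0$ satisfies $|f(\mu_\infty)|=\lim|f(\mu_i)|=|f(x)|$.

(b) First let $z=\sum_{k\ge0}[z_k]p^k\in W(R^\flat)$. In the maximum defining the Gau{\ss} norm each term passes to the limit, and the $k$-th term is at most $p^{-k}$ for all $i$. So the formula holds for $z$. It then holds on the divided power envelope, each of whose elements has a $p$-power multiple coming from $W(R^\flat)$. An arbitrary element of $\bA_\cris(R)$ is congruent modulo $p^k$ to an element of the envelope, for every $k$. By (F2) such a congruence changes each norm by at most $p^{-k}$. This proves (b).

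(c) Represent the element by a family $y_i\in L_i^\alg$, and choose $\sigma_i\in\Gal(L_i^\alg/L_i)$ such that $|\sigma_iy_i-y_i|$ is maximal. By assumption these numbers tend to zero. By Ax's estimate \cite{Ax} there are $y_i'\in L_i$ with $|y_i-y'_i|\le p^{p/(p-1)^2}\,|\sigma_iy_i-y_i|$. The family $(y'_i)$ represents the same element.
\end{proof}

\end{document}
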